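\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mz}{\mathbf{0}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dia}{Diam}

\title{A short proof of the power law for distances in\\ $\frac{1}{|x-y|^{2d}}$ percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.} B\"aumler proved that in self-similar long-range percolation on $\Z^d$, graph distances and diameters at scale $n$ are of order $n^{\theta}$ for some $\theta\in(0,1)$, and that $\theta$ is of order $1/\log\beta$ for large intensity $\beta$. We give a short, self-contained proof of both results that treats all dimensions at once. The main new step is a linear recursion for the speed at which open paths can move through space. It replaces the coarse-graining arguments that were used to prove supermultiplicativity of the expected distance.}
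\end{center}

\tableofcontents

\section{Introduction}

Fix $d\geq1$ and $\beta>0$. We study the random graph on $\Z^d$ whose edges are open independently, with probability $1$ if $\|u-v\|_\infty=1$, and with probability
\[
p(\beta,\{u,v\})=1-\exp\Big(-\beta\int_{u+[0,1)^d}\int_{v+[0,1)^d}\frac{\md s\,\md t}{\|s-t\|^{2d}}\Big)
\]
if $\|u-v\|_\infty\geq2$. Here $\|\cdot\|$ is the Euclidean norm. Let $D$ be the graph distance. Coppersmith, Gamarnik, and Sviridenko \cite{CGS} showed that distances in this model grow at most like a power smaller than one. The exact order of growth was found by Ding and Sly \cite{DS} for $d=1$ and by B\"aumler \cite{B} for all $d$. The purpose of this paper is to give a simpler proof of B\"aumler's theorem.

\subsection{Main results}

For two families of random variables, $A(i)\approx_P B(i)$ means that for every $\eps>0$ there are constants $0<c<C<\infty$, independent of $i$, with $\p(cB(i)\leq A(i)\leq CB(i))>1-\eps$. The following statements are Theorems 1.1 and 1.2 of \cite{B}.

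\begin{theorem}\label{thm:main}
For every $d\geq1$ and $\beta>0$ there is $\theta=\theta(d,\beta)\in(0,1)$ such that
\begin{gather*}
\|u\|^\theta\approx_P D(\mz,u)\approx_P\E[D(\mz,u)],\\
k^\theta\approx_P\dia\big(\{0,\ldots,k\}^d\big)\approx_P\E\big[\dia\big(\{0,\ldots,k\}^d\big)\big],
\end{gather*}
where $u\in\Z^d$, $k\in\N$, and the diameter is that of the induced subgraph.
\end{theorem}

\begin{theorem}\label{thm:beta}
There are constants $0<c<C<\infty$, depending only on $d$, such that $c/\log\beta\leq\theta(d,\beta)\leq C/\log\beta$ whenever $\beta\geq2$.
\end{theorem}

As in \cite{DS,B}, the exponent comes from the submultiplicativity of an expected distance $\Lambda(n)$, and the main difficulty is to reverse this inequality. To do so, we give an edge $\{x,y\}$ the weight $\min(\|x-y\|_\infty/n,1)$ and look for a \emph{speed limit}: a number $\sigma$ such that every open path from the origin with $\ell$ edges has weight at most $\sigma\ell$, up to one random additive error. A speed limit immediately gives $\Lambda(mn)\geq\Lambda(m)/(8\sigma)$. Counting paths provides the speed limit $C/\log n$, which is enough for $\theta>0$. A recursion from scale $n$ to scale $2n$ then improves it to $C/\Lambda(n)$.

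\subsection{Self-similarity}\label{sec:selfsim}

For $n\in\N=\{1,2,\ldots\}$, partition $\Z^d$ into the blocks $V_u^n=nu+\{0,\ldots,n-1\}^d$, $u\in\Z^d$. Write $A\sim A'$ if an open edge joins the sets $A$ and $A'$. The \emph{renormalized graph} $G'$ has an edge between $u\neq v$ whenever $V_u^n\sim V_v^n$. Neighboring blocks are always joined, and for $\|u-v\|_\infty\geq2$ a change of variables gives
\[
\p(V_u^n\nsim V_v^n)=\exp\Big(-\beta\int_{nu+[0,n)^d}\int_{nv+[0,n)^d}\frac{\md s\,\md t}{\|s-t\|^{2d}}\Big)=1-p(\beta,\{u,v\}).
\]
Different pairs of blocks involve disjoint sets of edges, so $G'$ has the law of the original graph. This law is also invariant under translations, and under permutations and sign changes of the coordinates.

\subsection{Notation}

We abbreviate $|x|=\|x\|_\infty$ and call $|b|=|x-y|$ the \emph{span} of the edge $b=\{x,y\}$. Paths are finite, open and self-avoiding, and $\ell(\gamma)$ is the number of edges of $\gamma$. The set of paths starting at $\mz$, including the one with no edges, is $\cP$. We write $D_A$ for the distance in the subgraph induced by $A$, and $\dia(A)=\max_{x,y\in A}D_A(x,y)$. A cube of side $n$ is a translate of $V_\mz^n$. In any cube $A$ one has $D_A(x,y)\leq|x-y|$. We put
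\[
Q_n=\{-n,\ldots,n-1\}^d,\qquad B_n(x)=\{y\in\Z^d:|y-x|\leq n\},\qquad \Dy=\{1,2,4,8,\ldots\}.
\]
The unit vectors are $\mathbf e_1,\ldots,\mathbf e_d$, and $\|X\|_r=\E[|X|^r]^{1/r}$ for a random variable $X$. Constants may depend on $d$ and $\beta$ unless we say otherwise.

We use two standard facts about independent edges. By the \emph{Harris inequality} \cite{Har}, decreasing events $A_1,\ldots,A_k$ satisfy $\p(\bigcap_iA_i)\geq\prod_i\p(A_i)$. By the \emph{BK inequality} \cite{BK}, if $A_1,\ldots,A_k$ are increasing and depend on finitely many edges, then the probability that they are witnessed by pairwise disjoint sets of open edges is at most $\prod_i\p(A_i)$.

\subsection{Related work}

Polynomial growth of distances was conjectured by Benjamini and Berger \cite{BB}. Theorem \ref{thm:main} is an input to the construction of the scaling limit by Ding, Fan, and Huang \cite{DFH} and to the volume estimates in \cite{B2}. Recently, B\"aumler and Hutchcroft \cite{BH} gave a soft proof that expected distances are $n^{\theta+o(1)}$ in a large class of one-dimensional models. That result gives neither $\theta>0$ nor a power law up to constants.

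Several of our steps come from earlier work. The quantity $\Lambda(n)$ and the arguments of Section \ref{sec:sub} are from \cite[Section 2.2]{B}. Lemmas \ref{lem:far}--\ref{lem:exit} are shortened versions of arguments in \cite[Section 4.3]{B}, which build on \cite{DS}. Bounding the number of long edges on a path by a first moment appears in \cite[Lemma 2.1]{DS}. Cutting a path at a long edge and applying the BK inequality is a familiar device, see \cite{Tra,Bis,DS,Hut}. The idea of using $\theta<1$ to control paths made of short edges is present in \cite[Section 4.3]{B}.

What is new is the use of speed limits (Lemmas \ref{lem:compare}, \ref{lem:crude}, \ref{lem:long} and \ref{lem:step}), and a direct recursion for the diameter based on Rosenthal's inequality \cite{Ros} (Lemma \ref{lem:diam}). Speed limits remove the need for the spacing estimates for long edges, the enumeration of connected sets, the high-probability bounds on distances between boxes, and both coarse-graining arguments of \cite{B}. The recursion replaces the moment bounds, their separate proof for $d=1$, and the chaining argument for the diameter. The continuous model is not needed either. We do not revisit the further results of \cite{B} on tails and on other connection probabilities.

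\section{The distance exponent and its behavior for large $\beta$}

In this section we define $\theta$, show that $0<\theta<1$, and prove Theorem \ref{thm:beta}. The upper bounds on $\theta$ follow from submultiplicativity. The lower bounds follow from a first, crude speed limit.

\subsection{Connection probabilities}

Let $p(x)$ be the probability that $\{\mz,x\}$ is open. For $|x|\geq2$ we have $0<p(x)<1$ and $p(x)\leq\beta(|x|-1)^{-2d}$. There are $O(k^{d-1})$ points with $|x|=k$, so for all $n\in\N$
\begin{equation}\label{eq:mu}
\mu_n:=\sum_{|x|>n}p(x)\leq C_0n^{-d},\qquad \nu:=\sum_{x\neq\mz}p(x)\sqrt{1+|x|}\leq C_d(1+\beta),
\end{equation}
where $C_d$ depends only on $d$. Note that $\nu\geq1$. For an integer $R\geq2$, every edge between $Q_1$ and $Q_R^c$ has span at least $R$. Self-similarity therefore gives
\begin{equation}\label{eq:jump}
\p(Q_n\sim Q_{Rn}^c)=\p(Q_1\sim Q_R^c)\leq2^d\mu_{R-1},\qquad \p(Q_{2n}\nsim Q_{4n}^c)=\p(Q_1\nsim Q_2^c)>0.
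\end{equation}

\subsection{Submultiplicativity and upper bounds on $\theta$}\label{sec:sub}

Define
\[
\Lambda(n)=1+\max_{u,v\in V_\mz^n}\E\big[D_{V_\mz^n}(u,v)\big].
\]
Then $1\leq\Lambda(n)\leq n$, and $\Lambda(n)\geq2$ for $n\geq2$.

\begin{lemma}\label{lem:sub}
For all $m,n\in\N$,
\begin{equation}\label{eq:sub}
\Lambda(m)\leq\Lambda(mn)\leq\Lambda(m)\Lambda(n).
\end{equation}
The limit $\theta=\lim_{k\to\infty}\frac1k\log_2\Lambda(2^k)$ exists and lies in $[0,1)$, and $\Lambda(n)\geq n^\theta$ for all $n\in\Dy$.
\end{lemma}

\begin{proof}
Renormalize with blocks of side $n$, and let $D'$ be the distance in the subgraph of $G'$ induced by $V_\mz^m$. Projecting paths gives $D'(u,v)\leq D_{V_\mz^{mn}}(nu,nv)$, which proves the first inequality.

For the second, let $x\in V_u^n$ and $y\in V_v^n$ with $u,v\in V_\mz^m$, and condition on all edges that join different blocks. Using only these edges, choose a $D'$-geodesic from $u$ to $v$, and an open edge realizing each of its steps. We obtain a path from $x$ to $y$ by joining two prescribed vertices inside each of $D'(u,v)+1$ blocks. The edges inside blocks are independent of the conditioning, so each block contributes at most $\Lambda(n)$ vertices in conditional expectation. Hence $\E[D_{V_\mz^{mn}}(x,y)+1]\leq\Lambda(n)\E[D'(u,v)+1]\leq\Lambda(n)\Lambda(m)$.

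By Fekete's lemma, the limit exists and equals $\inf_{k\geq1}\frac1k\log_2\Lambda(2^k)$. Two distinct points of $V_\mz^4$ are at distance at most $3$ and are adjacent with positive probability. Thus $4^\theta\leq\Lambda(4)<4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:beta}]
Choose $n\in\Dy$ with $\beta^{1/(2d)}<n\leq2\beta^{1/(2d)}$. For $s,t\in[0,n)^d$ we have $\|s-t\|^{2d}\leq(4d)^d\beta$, so each edge inside $V_\mz^n$ is open with probability at least $q=1-\exp(-(4d)^{-d})$. To go from $u$ to $v$ in $V_\mz^n$, follow a fixed nearest-neighbor path and jump to $v$ at the first opportunity. The number of steps is dominated by a geometric variable of mean $1/q$. Hence $\beta^{\theta/(2d)}\leq n^\theta\leq\Lambda(n)\leq1+1/q$, and we take logarithms.
\end{proof}

\subsection{Speed limits for open paths}

For a path $\gamma$ and $n\in\N$, let
\[
L_n(\gamma)=\sum_{b\in\gamma}\min\Big(\frac{|b|}n,1\Big),\qquad N_n(\gamma)=\#\{b\in\gamma:|b|>n\}.
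\]
When $n$ is fixed, edges of span greater than $n$ are called \emph{long}, and all others \emph{short}.

\begin{definition}
A number $\sigma>0$ is a \emph{speed limit at scale $n$} if
\[
\E\Big[\sup_{\gamma\in\cP}e^{L_n(\gamma)-\sigma\ell(\gamma)}\Big]\leq\frac54.
\]
\end{definition}

Since $L_n\leq\ell$, the number $1$ is a speed limit at every scale. Any number larger than a speed limit is again one. The next lemma turns speed limits into lower bounds on distances.

\begin{lemma}\label{lem:compare}
Let $\sigma$ be a speed limit at scale $n\in\Dy$. Then $\Lambda(m)\leq8\sigma\Lambda(mn)$ for all $m\in\N$, and $n^\theta\geq1/(8\sigma)$.
\end{lemma}

\begin{proof}
Let $m\geq2$, let $u,v\in V_\mz^m$ be distinct, and let $D'$ be as in the proof of Lemma \ref{lem:sub}. Take a shortest path $\gamma$ from $nu$ to $nv$ inside $V_\mz^{mn}$, and write $L=L_n(\gamma)$ and $N=N_n(\gamma)$. Then $N\leq L$, and $L\geq1$ because $|nu-nv|\geq n$.

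Deleting the long edges splits $\gamma$ into $N+1$ pieces, whose spans add up to $n(L-N)$. If a piece has total span $s$, the indices of the blocks containing its endpoints differ by at most $s/n+1$ in each coordinate. Their $D'$-distance is therefore at most $s/n+1$. A long edge costs one step in $G'$. Consequently
\[
D'(u,v)+1\leq(L-N)+(N+1)+N+1\leq4L\leq4\sigma D_{V_\mz^{mn}}(nu,nv)+4Z,
\]
where $Z$ is the supremum of $L_n-\sigma\ell$ over all paths starting at $nu$. By translation invariance and Jensen's inequality, $\E[Z]\leq\log\frac54\leq\frac14$. Taking expectations and maximizing over $u,v$ gives $\Lambda(m)\leq4\sigma\Lambda(mn)+1$. As $\Lambda(m)\geq2$, the first claim follows for $m\geq2$. For $m=1$, use $\Lambda(1)=\Lambda(2)/2\leq4\sigma\Lambda(2n)\leq8\sigma\Lambda(n)$.

By iteration, $\Lambda(n^k)^{1/k}\geq1/(8\sigma)$, and the left side tends to $n^\theta$ as $k\to\infty$.
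\end{proof}

\subsection{Lower bounds on $\theta$}

\begin{lemma}\label{lem:crude}
For $n\geq7$, the number $\sigma=2\log(5\nu)/\log(1+n)$ is a speed limit at scale $n$.
\end{lemma}

\begin{proof}
Put $\alpha=\frac12\log(1+n)\geq1$. Since the logarithm is concave and increasing, $\alpha\min(s/n,1)\leq\frac12\log(1+s)$ for all $s\geq0$. The variable $Z=\sup_{\gamma\in\cP}(L_n(\gamma)-\sigma\ell(\gamma))$ is nonnegative, so
\[
e^Z\leq e^{\alpha Z}\leq\sum_{\gamma\in\cP}\ \prod_{b\in\gamma}\frac{\sqrt{1+|b|}}{5\nu}.
\]
The edges of a path are distinct, hence independent. By the definition of $\nu$, the paths with $k$ edges thus contribute at most $5^{-k}$ to the expectation of the right side. Finally, $\sum_{k\geq0}5^{-k}=\frac54$.
\end{proof}

From now on, $M$ is the smallest element of $\Dy$ with $M\geq(5\nu)^{256}$. Then $1/128$ is a speed limit at scale $M$, and Lemma \ref{lem:compare} gives
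\begin{equation}\label{eq:growth}
\Lambda(Mn)\geq16\,\Lambda(n)\quad\text{for all }n\in\N,\qquad M^\theta\geq16.
\end{equation}
In particular, $\theta>0$ for every $\beta>0$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:beta}]
By \eqref{eq:mu}, for $\beta\geq2$ we have $\log M\leq C\log\beta$ with $C$ depending only on $d$. By \eqref{eq:growth}, $\theta\geq\log16/\log M$.
\end{proof}

\section{Distances in boxes}

Here we show that $\Lambda(n)$ is the typical order of distances at scale $n$. Section \ref{sec:diam} bounds the diameter of a cube from above. Section \ref{sec:exit} bounds the distance from the origin to $Q_n^c$ from below. Both rest on \eqref{eq:growth}.

\subsection{A moment bound for the diameter}\label{sec:diam}

Let $\Delta_n=1+\dia(V_\mz^n)$.

\begin{lemma}\label{lem:diam}
There is $C_1<\infty$ such that $\|\Delta_n\|_2\leq C_1\Lambda(n)$ for all $n\in\Dy$.
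\end{lemma}

\begin{proof}
Let $r=d\log_2M\geq2$, so that $M^d=2^r$. For $u\in V_\mz^M$, put
\[
X_u=1+\dia(V_u^n),\qquad Y_u=1+\max\big\{D_{V_u^n}(x,y):x,y\text{ corners of }V_u^n\big\},
\]
and let $S=\sum_uY_u$. Any two of these blocks are linked by a self-avoiding sequence of neighboring blocks, and two neighboring blocks have a pair of adjacent corners. Crossing the intermediate blocks from corner to corner, we get
\begin{equation}\label{eq:diamrec}
\Delta_{Mn}\leq2\max_uX_u+S.
\end{equation}
We have $\sum_u\E[X_u^r]=(2\|\Delta_n\|_r)^r$, and hence $\|\max_uX_u\|_r\leq2\|\Delta_n\|_r$.

For $S$ we use Rosenthal's inequality \cite{Ros}, whose proof in this case is short. Since $Y_u\leq X_u$ and $Y_u$ is independent of $S-Y_u$,
\begin{align*}
\|S\|_r^r=\sum_u\E[Y_uS^{r-1}]&\leq2^{r-1}\sum_u\Big(\E[Y_u^r]+\E[Y_u]\,\E[(S-Y_u)^{r-1}]\Big)\\
&\leq2^r\max\Big\{(2\|\Delta_n\|_r)^r,\ \E[S]\,\|S\|_r^{r-1}\Big\}.
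\end{align*}
Thus $\|S\|_r\leq4\|\Delta_n\|_r+2^r\E[S]$. A block has at most $4^d$ pairs of corners, so $\E[S]\leq(4M)^d\Lambda(n)$. Inserting these bounds into \eqref{eq:diamrec} and using \eqref{eq:growth}, we obtain
\[
\frac{\|\Delta_{Mn}\|_r}{\Lambda(Mn)}\leq\frac{8\|\Delta_n\|_r+2^r(4M)^d\Lambda(n)}{16\Lambda(n)}\leq\frac12\,\frac{\|\Delta_n\|_r}{\Lambda(n)}+2^r(4M)^d.
\]
The ratio $\|\Delta_n\|_r/\Lambda(n)$ is at most $M$ for $n\leq M$, so it is bounded on $\Dy$.
\end{proof}

\subsection{Distances between points and boxes}\label{sec:exit}

We prove lower bounds first in expectation, then with positive probability, and then with high probability.

\begin{lemma}\label{lem:far}
Let $c_1=1/(3dM)$. For all $n\in\N$, $x\in Q_n$ and $y\in Q_{4n}\setminus Q_{2n}$,
\[
\E[D_{Q_{4n}}(x,y)]\geq c_1\Lambda(n).
\]
\end{lemma}

\begin{proof}
Call the expectation $a$, and let $h=|y-x|$. Then $n<h<5n$ and $Q_{4n}\subset B_{5n}(x)$. By symmetry, $\E[D_{B_{5n}(z)}(z,z+v)]\leq a$ for every $z$ and every $v$ obtained from $y-x$ by permuting coordinates and changing their signs. Each of the vectors $\pm2h\mathbf e_i$ is a sum of two such $v$. Therefore
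\[
\E[D_{B_{10n}(z)}(z,z\pm2h\mathbf e_i)]\leq2a.
\]
Let $V=V_\mz^{32Mn}$, and consider the rectangular grid $\Gamma=\{z\in2h\Z^d:B_{10n}(z)\subset V\}$. Any two points of $\Gamma$ are linked in $\Gamma$ by at most $16dM$ steps of the form $\pm2h\mathbf e_i$. For every $w\in V$ there is $z\in\Gamma$ with $|w-z|\leq20n$, so that $w$ and $z$ lie in a common cube of side $32n$ contained in $V$. By \eqref{eq:growth} and the triangle inequality,
\[
16\Lambda(32n)\leq\Lambda(32Mn)\leq2\Lambda(32n)+32dMa.
\]
The claim follows because $\Lambda(32n)\geq\Lambda(n)$.
\end{proof}

\begin{lemma}\label{lem:annulus}
There is $c_2\in(0,1)$ such that $\p\big(D(Q_n,Q_{2n}^c)\geq c_2\Lambda(n)\big)\geq c_2$ for all $n\in\Dy$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, we can fix a power $J$ of $M$ such that $4C_1\Lambda(n/J)\leq c_1\Lambda(n)$ for all $n\in\Dy$ with $n\geq J$. The values $n<J$ are covered by taking $c_2\leq1/J$, so assume $n\geq J$.

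Let $A\subset Q_n$ and $A'\subset Q_{4n}\setminus Q_{2n}$ be blocks of side $n/J$, and put $X=D_{Q_{4n}}(A,A')$. For $x\in A$ and $y\in A'$ we have $D_{Q_{4n}}(x,y)\leq\dia(A)+X+\dia(A')$. Lemmas \ref{lem:diam} and \ref{lem:far} give
\[
\E[X]\geq c_1\Lambda(n)-2C_1\Lambda(n/J)\geq\tfrac12c_1\Lambda(n),\qquad\|X\|_2\leq\|\Delta_{8n}\|_2\leq8C_1\Lambda(n).
\]
By the Paley--Zygmund inequality, $\p(X\geq c_1\Lambda(n)/4)\geq(c_1/(32C_1))^2$.

There are at most $(8J)^{2d}$ pairs $(A,A')$, and the corresponding events are decreasing. So is the event $Q_{2n}\nsim Q_{4n}^c$. By the Harris inequality and \eqref{eq:jump}, all of them hold together with probability bounded below uniformly in $n$. In that case, a path started in $Q_n$ and stopped on first leaving $Q_{2n}$ stays in $Q_{4n}$. It thus joins some $A$ to some $A'$ inside $Q_{4n}$, and has at least $c_1\Lambda(n)/4$ edges.
\end{proof}

\begin{lemma}\label{lem:exit}
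Let $T_n=D(\mz,Q_n^c)$. For every $\eps>0$ there is $c_\eps>0$ such that $\p(T_n<c_\eps\Lambda(n))\leq\eps$ for all $n\in\Dy$.
\end{lemma}

\begin{proof}
Fix $m\in\Dy$ and put $t=c_2\Lambda(m)$. Let $n,R\in\Dy$ with $n\geq m$ and $R\geq2$. Suppose that $T_{2Rn}<t$ and $Q_n\nsim Q_{Rn}^c$, and take a path realizing $T_{2Rn}$. Its initial part shows that $T_n<t$. Its part after the last visit to $Q_n$ shows that some path avoiding $Q_n$ joins $Q_{Rn}$ to $Q_{2Rn}^c$ in fewer than $t$ steps. The first of these two events depends only on the edges that touch $Q_n$. The second depends only on the other edges, and has probability at most $1-c_2$ by Lemma \ref{lem:annulus}, since $t\leq c_2\Lambda(Rn)$. With \eqref{eq:jump} we get
\[
\p(T_{2Rn}<t)\leq(1-c_2)\,\p(T_n<t)+2^d\mu_{R-1}.
\]
Iterating $k$ times from $n=m$, and writing $H=(2R)^k$, gives
\[
\p\big(T_{Hm}<c_2\Lambda(m)\big)\leq(1-c_2)^k+2^d\mu_{R-1}/c_2.
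\]
Choose $k$ and $R$, independently of $m$, so that the right side is at most $\eps$, and set $c_\eps=c_2/H$. Since $\Lambda(Hm)\leq H\Lambda(m)$, the claim holds for $n\geq H$. For $n<H$ it holds because $c_\eps\Lambda(n)<1\leq T_n$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

It remains to show that $\Lambda(n)\leq Cn^\theta$. By Lemma \ref{lem:compare}, it suffices to prove that $C/\Lambda(n)$ is a speed limit at scale $n$. We do this by induction over $n\in\Dy$, starting from the inequality
\begin{equation}\label{eq:halving}
L_{2n}(\gamma)\leq\tfrac12\big(L_n(\gamma)+N_n(\gamma)\big),
\end{equation}
which is checked edge by edge. Section \ref{sec:long} controls $N_n$ in terms of distances in the graph of short edges. In Section \ref{sec:super}, these distances are bounded from below by Lemma \ref{lem:exit} and the speed limit at scale $n$. Section \ref{sec:end} concludes the proof.

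\subsection{The number of long edges on a path}\label{sec:long}

Let $D^{\leq n}$ be the graph distance when only edges of span at most $n$ may be used. For $\lambda>0$, define
\[
\chi_n(\lambda)=\sum_{x\in\Z^d}\E\big[e^{-\lambda D^{\leq n}(\mz,x)}\big].
\]

\begin{lemma}\label{lem:long}
If $\lambda\geq1$ or $\mu_n\chi_n(\lambda)\leq1/15$, then
\begin{equation}\label{eq:long}
\E\Big[\sup_{\gamma\in\cP}e^{N_n(\gamma)-\lambda\ell(\gamma)}\Big]\leq\frac54.
\end{equation}
\end{lemma}

\begin{proof}
The case $\lambda\geq1$ is clear since $N_n\leq\ell$. For the other case, let $k\geq1$. A path $\gamma\in\cP$ with exactly $k$ long edges traverses them in some order $(x_1,y_1),\ldots,(x_k,y_k)$. Put $y_0=\mz$, and let $\gamma_i$ be the piece of $\gamma$ from $y_{i-1}$ to $x_i$. For $t\in(0,\infty)^k$, let $E_t$ be the event that there is such a path with $\ell(\gamma_i)\leq t_i$ for all $i$.

On $E_t$, for some choice of the $x_i$ and $y_i$, the $2k$ events $\{D^{\leq n}(y_{i-1},x_i)\leq t_i\}$ and $\{x_i\sim y_i\}$ have disjoint witnesses. Each is increasing and depends on finitely many edges. We apply the BK inequality and sum over $y_k,x_k,\ldots,y_1,x_1$, in this order, to obtain
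\begin{equation}\label{eq:BK}
\p(E_t)\leq\prod_{i=1}^k\Big(\mu_n\sum_{x\in\Z^d}\p\big(D^{\leq n}(\mz,x)\leq t_i\big)\Big).
\end{equation}
Since $e^{-\lambda s}=\int_s^\infty\lambda e^{-\lambda s'}\md s'$, every $\gamma\in\cP$ with $N_n(\gamma)=k$ satisfies
\[
e^{-\lambda\ell(\gamma)}\leq\prod_{i=1}^ke^{-\lambda\ell(\gamma_i)}\leq W_k:=\int_{(0,\infty)^k}\mathbf 1_{E_t}\prod_{i=1}^k\lambda e^{-\lambda t_i}\,\md t_i.
\]
Integrating \eqref{eq:BK} gives $\E[W_k]\leq(\mu_n\chi_n(\lambda))^k\leq15^{-k}$. Hence the left side of \eqref{eq:long} is at most $1+\sum_{k\geq1}e^k\E[W_k]\leq\sum_{k\geq0}5^{-k}=\frac54$.
\end{proof}

\subsection{Supermultiplicativity}\label{sec:super}

The next lemma is the induction step.

\begin{lemma}\label{lem:step}
For every $\eta\in(0,1)$ there is $K<\infty$ with the following property. If $\sigma$ is a speed limit at scale $n\in\Dy$, then $\frac{1+\eta}2\sigma+\frac K{\Lambda(n)}$ is a speed limit at scale $2n$.
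\end{lemma}

\begin{proof}
Put $\lambda=\eta\sigma+K/\Lambda(n)$. It suffices to choose $K$ so that \eqref{eq:long} holds. Indeed, \eqref{eq:halving} and the Cauchy--Schwarz inequality then give
\[
\E\Big[\sup_{\cP}e^{L_{2n}-\frac{\sigma+\lambda}2\ell}\Big]\leq\E\Big[\sup_{\cP}e^{L_n-\sigma\ell}\Big]^{1/2}\,\E\Big[\sup_{\cP}e^{N_n-\lambda\ell}\Big]^{1/2}\leq\frac54.
\]
Fix $R\in\Dy$ with $C_0(2/R)^d\leq1/30$. We will take $K\geq R$. If $n<R$, then $\lambda\geq1$ and \eqref{eq:long} holds. So let $n\geq R$.

We have two bounds on $D^{\leq n}(\mz,x)$. First, a path $\gamma$ of short edges from $\mz$ to $x$ has $L_n(\gamma)\geq|x|/n$. Applying the speed limit to a shortest such path gives
\begin{equation}\label{eq:decay}
\E\big[e^{-\sigma D^{\leq n}(\mz,x)}\big]\leq\tfrac54e^{-|x|/n}.
\end{equation}
Second, let $\varphi(s)=\sup_{m\in\Dy}\E[e^{-sT_m/\Lambda(m)}]$. By Lemma \ref{lem:exit}, $\varphi(s)\to0$ as $s\to\infty$. For $x\notin Q_{n/R}$ we have $D^{\leq n}(\mz,x)\geq T_{n/R}$. Since $\Lambda(n)\leq R\Lambda(n/R)$, it follows that
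\begin{equation}\label{eq:small}
\E\big[e^{-KD^{\leq n}(\mz,x)/\Lambda(n)}\big]\leq\varphi(K/R).
\end{equation}
As $\lambda\geq\eta\sigma+(1-\eta)K/\Lambda(n)$, H\"older's inequality combines \eqref{eq:decay} and \eqref{eq:small} into
\[
\E\big[e^{-\lambda D^{\leq n}(\mz,x)}\big]\leq\tfrac54e^{-\eta|x|/n}\varphi(K/R)^{1-\eta}\qquad\text{for }x\notin Q_{n/R}.
\]
We have $\sum_x\frac54e^{-\eta|x|/n}\leq C_\eta n^d$, with $C_\eta$ depending only on $\eta$ and $d$. Each of the $(2n/R)^d$ points of $Q_{n/R}$ contributes at most $1$ to $\chi_n(\lambda)$. Thus, by \eqref{eq:mu},
\[
\mu_n\chi_n(\lambda)\leq C_0(2/R)^d+C_0C_\eta\,\varphi(K/R)^{1-\eta}.
\]
The right side depends on neither $n$ nor $\sigma$, and it is at most $1/15$ for large $K$. Lemma \ref{lem:long} now gives \eqref{eq:long}.
\end{proof}

To solve this recursion we use that $\theta<1$.

\begin{proposition}\label{prop:super}
There is $C_2<\infty$ such that for all $n\in\Dy$ and $m\in\N$,
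\[
\Lambda(m)\Lambda(n)\leq8C_2\Lambda(mn)\qquad\text{and}\qquad n^\theta\leq\Lambda(n)\leq8C_2n^\theta.
\]
\end{proposition}

\begin{proof}
Choose $\rho\in(\frac12,2^{-\theta})$, and let $K$ be given by Lemma \ref{lem:step} for $\eta=2\rho-1$. Starting from the speed limit $1$ at scale $1$, induction shows that
\[
\sigma_k=\rho^k+K\sum_{j=1}^k\frac{\rho^{j-1}}{\Lambda(2^{k-j})}
\]
is a speed limit at scale $2^k$. By \eqref{eq:sub} we have $\Lambda(2^k)/\Lambda(2^{k-j})\leq\Lambda(2^j)$, so
\[
\sigma_k\Lambda(2^k)\leq C_2:=(1+2K)\sum_{j\geq0}\rho^j\Lambda(2^j).
\]
The series converges because $\Lambda(2^j)^{1/j}\to2^\theta<1/\rho$. Thus $C_2/\Lambda(n)$ is a speed limit at every scale $n\in\Dy$. The claims follow from Lemmas \ref{lem:compare} and \ref{lem:sub}.
\end{proof}

\subsection{Distances and diameters at all scales}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know from Lemma \ref{lem:sub} and \eqref{eq:growth} that $0<\theta<1$. We claim that each random variable $X$ in the theorem satisfies
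\begin{equation}\label{eq:sandwich}
X\geq T_n\qquad\text{and}\qquad\E[X]\leq2^dC_1\Lambda(n)
\end{equation}
for some $n\in\Dy$ that is within a factor $2\sqrt d$ of $\|u\|$ or $k$, respectively.

For $X=D(\mz,u)$, the case $u=\mz$ is trivial, and by symmetry we may assume that $u\neq\mz$ has nonnegative coordinates. Choose $n\in\Dy$ with $n\leq|u|<2n$. Then $u\in V_\mz^{2n}\setminus Q_n$, so $T_n\leq X\leq\Delta_{2n}$. Lemma \ref{lem:diam} and $\Lambda(2n)\leq2\Lambda(n)$ give \eqref{eq:sandwich}.

For $X=\dia(\{0,\ldots,k\}^d)$, choose $n\in\Dy$ with $n\leq k<2n$. The cube contains $\mz$ and $n\mathbf e_1\notin Q_n$, so $X\geq T_n$. It is also the union of the $2^d$ cubes of side $n$ at its corners, any two of which intersect or contain adjacent vertices. Hence $\E[X]\leq2^d\E[\Delta_n]$, and Lemma \ref{lem:diam} again gives \eqref{eq:sandwich}.

By \eqref{eq:sandwich}, Lemma \ref{lem:exit} and Markov's inequality, for every $\eps>0$,
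\[
\p\big(c_\eps\Lambda(n)\leq X\leq\eps^{-1}2^dC_1\Lambda(n)\big)\geq1-2\eps,
\]
and moreover $\frac12c_{1/2}\Lambda(n)\leq\E[X]\leq2^dC_1\Lambda(n)$. By Proposition \ref{prop:super}, $\Lambda(n)$ is within a constant factor of $n^\theta$, and hence of $\|u\|^\theta$ or $k^\theta$, respectively. This proves the theorem.
\end{proof}

\end{document}
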